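\documentclass[10pt, twoside, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
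\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary construction for $\omega$-semistable sheaves]{An elementary construction of moduli spaces of rank two sheaves for K\"ahler polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting the points in the fibres of \'etale charts, we give a short proof of the theorem of Greb and Toma that rank two sheaves with fixed Chern classes on a complex projective manifold, semistable with respect to a K\"ahler class, have a proper good moduli space. No existence criterion for good moduli spaces is used.
\end{abstract}

\maketitle

\section{Introduction}

Gieseker--Maruyama semistability on a complex projective manifold $X$ makes sense for every K\"ahler class $\omega$: one replaces the Hilbert polynomial of a sheaf $E$ by
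\[P_E(m)=\int_X\ch(E)\,e^{m\omega}\,\Todd(X).\]
Irrational classes occur in wall-crossing as soon as $\dim X\geq 3$, see \cite{GRT}, and for them the usual construction of moduli spaces by Geometric Invariant Theory does not apply. Greb and Toma \cite{GT20} nevertheless proved the following result.

\begin{thm*}
Let $X$ be a complex projective manifold and $\omega$ a K\"ahler class on $X$. The stack of $\omega$-semistable sheaves on $X$ with rank two and fixed Chern classes has a good moduli space, and this algebraic space is separated and proper.
\end{thm*}

They verify the criterion of Alper--Fedorchuk--Smyth \cite{AFS} by studying the deformations of each kind of polystable sheaf in turn. The shortest route in the literature known to us is that of M\'egy--Pavel--Toma \cite[Thm.~5.1]{MPT}, which under a boundedness hypothesis covers all ranks and more general stability conditions. It rests on the existence theorem of Alper--Halpern-Leistner--Heinloth \cite{AHH}, and through it on the local structure theory of algebraic stacks \cite{AHR}. Both routes take semistable reduction from \cite{Toma}, and boundedness for K\"ahler classes is supplied by \cite{GT17}.

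The proof given here uses none of these results. Write the stack as $[R/G]$, with $R$ open in a Quot scheme, and call an equivariant \'etale morphism $Y\to R$ \emph{balanced} if the number of points in its fibres is constant on every orbit closure. This condition obviously survives fibre products and disjoint unions. Since sheaves have connected automorphism groups, a count of degrees shows that balanced morphisms between affine schemes induce \'etale morphisms of quotients. Finally, a slice chart becomes balanced once we remove the points that escape while a sheaf degenerates to its graded sheaf. The quotients of the charts then glue to the moduli space.

All polystable sheaves are treated at once, and neither deformation theory nor Luna's fundamental lemma is needed. Boundedness, openness and semistable reduction are proved along the way. The inputs are classical: Quot schemes, the boundedness theorems of Grothendieck and Maruyama for an ample line bundle, the Hodge index theorem, and invariants of reductive groups acting on affine schemes. We keep to rank two and do not address projectivity.

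Our contribution is the counting condition and the short arguments it permits; several other ideas are borrowed. Gluing quotients of slices along an \'etale equivalence relation is the strategy of \cite{AFS} and \cite{AHH}. Being balanced takes the place of $\Theta$-surjectivity in \cite{AHH}, where charts are also shrunk to achieve it. Lemma~\ref{lem:descent} is an easy case of Luna's fundamental lemma \cite{Luna}, and its use of infinitesimal neighbourhoods follows \cite[Sect.~5]{Alper}. The surface in the proof of separatedness underlies $S$-completeness in \cite{AHH}, and the matrix that we put on it is Kn\"orrer's \cite{Knoerrer}. Boundedness is proved by the usual estimate for walls, cf.~\cite[Sect.~4.C]{HL} and \cite{GT17}, and properness by Langton's algorithm \cite{Langton}.

\subsection*{Structure of the paper}
Section~\ref{sect:prelim} contains what we need about semistable sheaves and their stack. In Section~\ref{sect:construction} we introduce balanced morphisms and construct the moduli space. Section~\ref{sect:properties} shows that it is separated and proper.

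\section{Basic notions and first properties}\label{sect:prelim}

\subsection{Conventions and classical facts}
Schemes are separated and of finite type over $\C$, and points are closed points. A \emph{family} over $T$ is a $T$-flat coherent sheaf on $X\times T$. We take $X$ connected of dimension $d\geq1$, and fix an ample line bundle $\cO_X(1)$ with class $h$ and a number $\varepsilon>0$ such that $\omega-\varepsilon h$ is K\"ahler. Every effective divisor $D$ then satisfies
\begin{equation}\label{eq:degrees}
D\cdot\omega^{d-1}\ \geq\ \varepsilon^{d-1}\,D\cdot h^{d-1}.
\end{equation}

A \emph{pointed curve} is a smooth connected affine curve $C$ with a point $0$ whose ideal is generated by a function $\pi$. We put $C^\circ=C\setminus\{0\}$. A \emph{base change} of $C$ is a morphism $C'\to C$ of pointed curves mapping $C'^\circ$ into $C^\circ$; this includes shrinking $C$. We use the following standard facts.

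\begin{enumerate}
\item[(F1)] \emph{Curve selection.} If $x\in T$ lies in the closure of the image of $T'\to T$, there is a pointed curve $C\to T$ with $0\mapsto x$ whose restriction to $C^\circ$ lifts to $T'$.

\item[(F2)] \emph{\'Etale morphisms} \cite[17.9.1, 18.2.8, 18.2.9]{EGA}. For an \'etale morphism $\phi$ of schemes, $n_\phi(y):=\#\phi^{-1}(y)$ is lower semicontinuous. If $n_\phi$ is constant, $\phi$ is finite. If $n_\phi\leq1$, then $\phi$ is an open immersion.

\item[(F3)] \emph{Invariants} \cite[Ch.~1, \S2]{GIT}. Let a reductive group $G$ act on an affine scheme $Y$. Then $Y\hq G=\Spec\cO(Y)^G$ is of finite type, and its formation commutes with base change over $Y\hq G$. Closed invariant subsets of $Y$ have closed image, disjoint ones are separated by an invariant function, and each fibre of $Y\to Y\hq G$ contains exactly one closed orbit.

\item[(F4)] \emph{Boundedness with respect to $h$} \cite[Thm.~3.3.7, Lem.~1.7.9]{HL}. Torsion-free sheaves with fixed rank and Chern classes form a bounded set if the $h$-slopes of their subsheaves are uniformly bounded above (Maruyama). Torsion-free quotients of the members of a bounded set form a bounded set if their $h$-slopes are bounded above (Grothendieck).
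\end{enumerate}

A \emph{good moduli space} of a stack $\cX$ is a quasi-compact morphism $\rho\colon\cX\to M$ to an algebraic space such that $\rho_*$ is exact on quasi-coherent sheaves and $\rho_*\cO_\cX=\cO_M$, see \cite{Alper}. These conditions are \'etale local on $M$, and they hold for $[Y/G]\to Y\hq G$ in (F3).

\subsection{Semistable sheaves of rank two}\label{subsect:rank2}
Polynomials are ordered by their values at $m\gg0$. The polynomial $P_F$ is additive in exact sequences and positive for $F\neq0$. Hence an injection between sheaves with the same polynomial is an isomorphism.

A sheaf $E$ has \emph{type $\tau$} if it has rank two and the given Chern classes. For such $E$ put $p=\frac12P_E$. Then $E$ is \emph{semistable} if it is torsion-free and $P_F\leq\rank(F)\,p$ for all $0\neq F\subsetneq E$, and \emph{stable} if these inequalities are strict. A torsion-free $E$ fails to be semistable exactly when it has a quotient $L'$ of rank one with $P_{L'}<p$, and $L'$ can then be taken torsion-free. From now on, semistable sheaves are understood to be of type $\tau$.

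If $E$ is semistable but not stable, it sits in a \emph{Jordan--H\"older sequence}
\begin{equation}\label{eq:JH}
0\to L\xrightarrow{\ \iota\ }E\to L'\to0,\qquad P_L=P_{L'}=p,
\end{equation}
where $L$ and $L'$ are necessarily torsion-free of rank one. If $L_1\neq L$ defines a second such sequence, then $L_1\to L'$ is non-zero, hence an isomorphism, and $E=L\oplus L_1$. So $\gr E:=L\oplus L'$ is well defined up to isomorphism. For stable $E$ put $\gr E=E$. Sheaves with isomorphic $\gr$ are \emph{$S$-equivalent}, and $E$ is \emph{polystable} if $E\cong\gr E$. The argument just given shows that every Jordan--H\"older sequence of a polystable sheaf splits. By Schur's lemma, the automorphism group of a polystable sheaf is $\C^*$, $\C^*\times\C^*$ or $\GL_2(\C)$, so it is reductive.

Write $F[t]$ for the pull-back of $F$ to $X\times\A^1$. The \emph{degeneration} of \eqref{eq:JH} is
\[\cD=\coker\bigl((\iota,-t)\colon L[t]\to E[t]\oplus L[t]\bigr).\]
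This is the extension of $L'[t]$ by $L[t]$ whose class is $t$ times that of \eqref{eq:JH}. It is therefore a family over $\A^1$ with $\cD_0=\gr E$, and it is a constant family if \eqref{eq:JH} splits. The map $E[t]\to\cD$ is an isomorphism over $\C^*$. The same formula applies to a family of Jordan--H\"older sequences and commutes with base change.

\begin{lemma}[Comparing two limits]\label{lem:limits}
Let $\cE$ and $\cE'$ be families of semistable sheaves over a pointed curve $C$ that are isomorphic over $C^\circ$. Then either $\cE\cong\cE'$, or there are morphisms $a\colon\cE\to\cE'$ and $b\colon\cE'\to\cE$ and an integer $k>0$ with $ab=\pi^k$, $ba=\pi^k$ and
\[\gr\cE_0\ \cong\ \coker(b_0)\oplus\coker(a_0)\ \cong\ \gr\cE'_0.\]
\end{lemma}

\begin{proof}
The $\cO(C)$-modules $\Hom(\cE,\cE')$ and $\Hom(\cE',\cE)$ are finitely generated and torsion-free. Multiplying the given isomorphism and its inverse by suitable powers of $\pi$, we obtain morphisms $a,b$ over $C$ with $a_0\neq0$ and $b_0\neq0$. Both composites equal $\pi^k$ for some $k\geq0$. If $k=0$, we are done.

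Otherwise $a_0b_0=0$ and $b_0a_0=0$, so $\im a_0$ and $\im b_0$ have rank one. Each is a quotient of one semistable sheaf and a subsheaf of another, so each has polynomial $p$. The inclusions $\im b_0\subset\Ker a_0$ and $\im a_0\subset\Ker b_0$ are therefore equalities. Hence all three sheaves in the statement are isomorphic to $\im a_0\oplus\im b_0$.
\end{proof}

\subsection{Boundedness and openness}

\begin{prop}[Boundedness]\label{prop:bounded}
The semistable sheaves form a bounded set.
\end{prop}

\begin{proof}
Let $E$ be semistable, let $L\subset E$ be saturated of rank one, and put $\xi=2c_1(L)-c_1(E)$. By (F4) it suffices to bound $\xi h^{d-1}$ from above, so assume $\xi h^{d-1}>0$. Semistability gives $\xi\omega^{d-1}\leq0$. Hence $d\geq2$, and $\xi\eta^{d-1}=0$ for some class $\eta$ on the segment $[h,\omega]$. The second Chern class of a torsion-free sheaf of rank one is effective or zero, and
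\[\Delta:=4c_2(E)-c_1(E)^2=-\xi^2+4c_2(L)+4c_2(E/L).\]
Thus $-\xi^2\eta^{d-2}\leq\Delta\,\eta^{d-2}$, and the right-hand side is bounded on the segment. Fix a norm on $H^{1,1}(X,\R)$. By the Hodge index theorem, $-\zeta^2\eta^{d-2}$ is positive on the compact set of pairs $(\zeta,\eta)$ with $\|\zeta\|=1$, $\eta\in[h,\omega]$ and $\zeta\eta^{d-1}=0$. It thus has a positive lower bound there, and $\|\xi\|$ is bounded.
\end{proof}

\begin{prop}[Openness]\label{prop:open}
Let $\cE$ be a family of sheaves of type $\tau$ over $T$. The set of points with semistable fibre is open. If all fibres are semistable, their Jordan--H\"older sequences are parametrised by a projective $T$-scheme.
\end{prop}

\begin{proof}
Torsion-freeness is open \cite[Prop.~2.3.1]{HL}, so we may assume it for all fibres. Choose $m$ such that all $\cE_t(m)$ are globally generated. Let $L'$ be a torsion-free rank one quotient of a fibre with $P_{L'}\leq p$. Then $c_1(L'(m))$ is effective or zero, and its $\omega$-degree is bounded above. By \eqref{eq:degrees} so is its $h$-degree, and by (F4) only finitely many Chern characters $\ch(L')$ occur.

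The relative Quot scheme of quotients with a given Chern character is projective over $T$. The finitely many such schemes with $P_{L'}<p$ have as their image the locus of fibres that are not semistable. If this locus is empty, those with $P_{L'}=p$ parametrise the Jordan--H\"older sequences.
\end{proof}

\subsection{The stack of semistable sheaves}
By Propositions~\ref{prop:bounded} and \ref{prop:open}, the stack $\cX$ of semistable sheaves has the usual presentation $\cX=[R/G]$, cf.~\cite[Sect.~4.3]{HL}. Namely, take $m$ such that every semistable $E$ is $m$-regular, a vector space $V$ of dimension $h^0(E(m))$, and $G=\GL(V)$. Let $\overline R$ be the projective scheme of quotients of $V\otimes\cO_X(-m)$ of type $\tau$, and let $R\subset\overline R$ be the open set of semistable quotients $E$ for which $V\to H^0(E(m))$ is bijective. The scheme $\overline R$ has an equivariant closed embedding into the space $\PP(U)$ of lines in a $G$-module $U$.

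Let $\cF$ be the universal family over $R$. Orbits in $R$ correspond to isomorphism classes of semistable sheaves. The stabiliser $G_z\cong\Aut(\cF_z)$ is open in the vector space $\End(\cF_z)$, so \emph{all stabilisers are connected}.

\begin{lemma}[Orbit closures]\label{lem:orbits}
The sheaves in an orbit closure in $R$ are $S$-equivalent to each other. The closed orbits are exactly those of polystable sheaves.
\end{lemma}

\begin{proof}
For $z'\in\overline{Gz}$, apply (F1) to the orbit map. We get a family over a pointed curve with special fibre $\cF_{z'}$ that is constant, with fibre $\cF_z$, over $C^\circ$. Lemma~\ref{lem:limits} gives the first claim. The degeneration $\cD$ shows that $\overline{Gz}$ contains the orbit of $\gr\cF_z$, so closed orbits are polystable. Conversely, the closure of a polystable orbit contains a closed orbit. The latter is polystable and in the same $S$-equivalence class, so the two orbits coincide.
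\end{proof}

\section{Construction of the moduli space}\label{sect:construction}

In this section we prove the first half of the main theorem.

\begin{thm}[Existence]\label{thm:existence}
The stack $\cX$ has a good moduli space $M$ of finite type over $\C$, whose points are the $S$-equivalence classes of semistable sheaves.
\end{thm}

\subsection{Balanced morphisms}
In this subsection $G$ may be any connected reductive group.

\begin{defi}
An equivariant \'etale morphism $\phi\colon Y'\to Y$ of $G$-schemes is \emph{balanced} if $n_\phi$ is constant on the closure of every orbit in $Y$.
\end{defi}

Equivariant morphisms map orbit closures into orbit closures. Hence every equivariant base change of a balanced morphism is balanced.

\begin{lemma}[Descent]\label{lem:descent}
Let $\phi\colon Y'\to Y$ be balanced, and assume that all stabilisers in $Y$ are connected.
\begin{enumerate}
\item The morphism $\phi$ preserves stabilisers, and every orbit over $Gy$ meets $\phi^{-1}(y)$ exactly once. Such an orbit is closed if and only if $Gy$ is closed.
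\item If $Y$ and $Y'$ are affine, with quotients $W=Y\hq G$ and $W'=Y'\hq G$, then $W'\to W$ is \'etale and $Y'=Y\times_WW'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The connected group $G_y$ acts trivially on the finite set $\phi^{-1}(y)$, which gives the first sentence. The orbits over $Gy$ all have the same dimension, so they are closed if $Gy$ is. The converse holds because $\phi$ is finite over $\overline{Gy}$ by (F2).

(2) Let $W_k\subset W$ be the $k$-th infinitesimal neighbourhood of a point, and let $F\subset Y$ and $F'\subset Y'$ be its preimages. Every orbit closure in $F$ contains the unique closed orbit $Gy$ of $F$. Hence $F$ is connected, and $F'\to F$ is finite \'etale of degree $n=n_\phi(y)$. By (1), $F'$ has exactly $n$ closed orbits. So $F'\hq G$ has $n$ points, and $F'$ is a disjoint union of $n$ non-empty invariant open subschemes. Their degrees over $F$ add up to $n$, so each of them maps isomorphically to $F$.

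Taking invariants, we find that $W'\times_WW_k$ is a disjoint union of $n$ copies of $W_k$. As this holds for all points and all $k$, the morphism $W'\to W$ induces isomorphisms of completed local rings, so it is \'etale. We have also shown that $Y'\to Y\times_WW'$ is bijective. Being a morphism of \'etale $Y$-schemes, it is an isomorphism.
\end{proof}

\subsection{Balanced charts}
We return to $\cX=[R/G]$. A \emph{chart} is an equivariant \'etale morphism $\phi\colon Y\to R$ with $Y$ affine. Since $R$ is separated, $\phi$ is affine. For a family $\cE$ of semistable sheaves over $T$, the scheme
\[Y_T:=T\times_\cX[Y/G]\]
is therefore affine and \'etale over $T$. Its fibre over $t$ is $\phi^{-1}(z)$, for any $z$ with $\cF_z\cong\cE_t$. We also write $n_\phi(\cF_z)$ for $n_\phi(z)$.

\begin{prop}[Existence of balanced charts]\label{prop:charts}
Every closed orbit $Gz\subset R$ lies in the image of a balanced chart.
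\end{prop}

\begin{proof}
\emph{Step 1: a chart.} The group $H=G_z$ is reductive by Lemma~\ref{lem:orbits}. Write $z=[u]\in\PP(U)$, choose an $H$-invariant complement $N$ to $\C u+\mathrm{Lie}(G)u$ in $U$, and let $S$ be the affine space $\{[u+v]\mid v\in N\}$. Then $G\times_HS$ is a smooth affine variety in which $y_0=[1,z]$ has closed orbit. The morphism $G\times_HS\to\PP(U)$ has bijective differential at $y_0$, so it is \'etale there. Let $Y$ be the preimage of $\overline R$, an affine scheme. The points at which $Y\to\overline R$ is not \'etale, or which do not map to $R$, form a closed invariant set that misses $Gy_0$. By (F3) we can remove it by inverting an invariant function. This gives a chart $\phi\colon Y\to R$ with $\phi(y_0)=z$.

\emph{Step 2: the escaping points form a closed set.} Take $y\in Y$ and a Jordan--H\"older sequence of $\cF_{\phi(y)}$. Over $\C^*$ its degeneration is the constant family $\cF_{\phi(y)}$, so $y$ defines a section of $Y_{\A^1}\to\A^1$ over $\C^*$. We say that $y$ \emph{escapes} if, for some Jordan--H\"older sequence, this section does not extend to $\A^1$.

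The set $B$ of escaping points is invariant, since its definition only involves the image of $y$ in $[Y/G]$. It does not contain $y_0$. Indeed, every Jordan--H\"older sequence of $\cF_z$ splits, so its degeneration is constant and $Y_{\A^1}$ is a disjoint union of copies of $\A^1$.

We claim that $B$ is closed. Consider the projective $Y$-scheme of Jordan--H\"older sequences from Proposition~\ref{prop:open}, and let $Q$ be the normalisation of one of its irreducible components. The degeneration of the universal sequence is a family over the normal variety $T=Q\times\A^1$, and $Q\to Y$ defines a section $\sigma$ of $Y_T\to T$ over $Q\times\C^*$. Let $Z$ be the connected component of $Y_T$ that contains the image of $\sigma$. As $Y_T$ is normal, $Z$ is irreducible. Over $Q\times\C^*$ the image of $\sigma$ is open and closed in $Z$, hence is all of $Z$. By (F2), $Z\to T$ is an open immersion.

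For $q\in Q$, an extension of $\sigma|_{\{q\}\times\C^*}$ to $\{q\}\times\A^1$ has connected image, which must lie in $Z$. So an extension exists if and only if $(q,0)$ belongs to the open set $Z\subset T$. The points $q$ where it does not exist form a closed subset of $Q$, whose image in $Y$ is closed because $Q\to Y$ is proper. The set $B$ is the union of these finitely many images, which proves the claim.

\emph{Step 3: counting.} Choose an invariant function $f$ on $Y$ with $f|_B=0$ and $f(y_0)=1$, and let $\phi'$ be the restriction of $\phi$ to $Y'=\{f\neq0\}$. Consider the degeneration of a Jordan--H\"older sequence of a semistable sheaf $E$. No point of $Y'$ escapes, so the $n_{\phi'}(E)$ points of $Y'$ over $E$ define sections of $Y_{\A^1}$ over all of $\A^1$. These lie in $Y'_{\A^1}$, because $f$ is constant along each of them. They are pairwise disjoint, being distinct sections of a separated \'etale morphism over a connected base. Hence
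\[n_{\phi'}(\gr E)\geq n_{\phi'}(E),\]
and the reverse inequality holds by (F2). So $n_{\phi'}$ is constant on $S$-equivalence classes, and $\phi'$ is balanced by Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The images of balanced charts are open and invariant, and together they contain all closed orbits. So they cover $R$, and a finite disjoint union of them gives a surjective balanced chart $\phi\colon Y\to R$. Put
\[Y_1=Y\times_RY,\qquad W=Y\hq G,\qquad W_1=Y_1\hq G.\]
The scheme $Y_1$ is affine, and $Y_1\to R$ and both projections $Y_1\to Y$ are balanced. By Lemma~\ref{lem:descent}, the stabilisers in $Y$ are connected, both morphisms $W_1\to W$ are \'etale, and for each of them
\begin{equation}\label{eq:cartesian}
Y_1=Y\times_WW_1.
\end{equation}

Choose one point $z$ in each closed orbit of $R$. Lemma~\ref{lem:descent}(1) gives
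\begin{equation}\label{eq:points}
W(\C)=\coprod_z\phi^{-1}(z),\qquad W_1(\C)=\coprod_z\phi^{-1}(z)\times\phi^{-1}(z).
\end{equation}
Thus $W_1\to W\times W$ is injective and unramified, hence a monomorphism. By \eqref{eq:cartesian} we have $(Y_1\times_YY_1)\hq G=W_1\times_WW_1$. The unit, inverse and composition of the equivalence relation $Y_1\rightrightarrows Y$ therefore pass to the quotients, and $W_1\rightrightarrows W$ is an \'etale equivalence relation. Its quotient $M=W/W_1$ is an algebraic space of finite type. By \eqref{eq:points} and Lemma~\ref{lem:orbits}, the points of $M$ are the $S$-equivalence classes.

The invariant morphism $Y\to W\to M$ has the same pull-back under both projections $Y_1\to Y$. So it descends to an invariant morphism $R\to M$, that is, to a morphism $\cX\to M$. The morphism $Y\to R\times_MW$ is an isomorphism, because its pull-back along the covering $Y\to R$ is \eqref{eq:cartesian}. Hence the base change of $\cX\to M$ along the \'etale covering $W\to M$ is $[Y/G]\to Y\hq G$, and $\cX\to M$ is a good moduli space.
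\end{proof}

\section{Properties of the moduli space}\label{sect:properties}

We keep the notation of the last proof and use the valuative criteria in their form for curves. The space $M$ is separated if any two morphisms from a pointed curve $C$ to $M$ that agree on $C^\circ$ are equal; this is the criterion for the monomorphism $W_1\to W\times W$ to be proper. By Chow's lemma \cite[IV.3.1]{Knutson}, $M$ is then proper if every morphism $C^\circ\to M$ extends to $C$ after a base change. As $R\to M$ is surjective, every morphism $C^\circ\to M$ lifts to $R$ after a base change.

\begin{prop}[Separation]\label{prop:separation}
The moduli space $M$ is separated.
\end{prop}

\begin{proof}
Let $u,u'\colon C\to M$ agree on $C^\circ$. By flat descent, we may check $u=u'$ after a base change. So assume that the common restriction lifts to $\sigma\colon C^\circ\to R$.

We first represent $u$ and $u'$ by families. By the construction of $M$, the fibre product $R_C=R\times_{M,u}C$ is affine with $R_C\hq G=C$. Consider
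\[G\times C^\circ\to R_C,\qquad (g,c)\mapsto(g\sigma(c),c).\]
The closure of its image is invariant, so by (F3) it contains a point over $0$. Applying (F1) at this point we obtain, after a base change, a lift $C\to R$ of $u$ that has the form $c\mapsto g(c)\sigma(c)$ on $C^\circ$. We do the same for $u'$. Then $u$ and $u'$ are induced by families $\cE$ and $\cE'$ of semistable sheaves that are isomorphic over $C^\circ$. If $\cE\cong\cE'$, we are done. Otherwise take $a$, $b$ and $k$ from Lemma~\ref{lem:limits}.

That lemma gives $u(0)=u'(0)$, but for an algebraic space this does not yet imply $u=u'$. We therefore join the two families. Let $\Sigma\subset C\times\A^2$ be the integral surface $st=\pi^k$, and put
\[\cK=\coker\left(\begin{pmatrix}s&b\\ a&t\end{pmatrix}\colon\ \cE_\Sigma\oplus\cE'_\Sigma\to\cE_\Sigma\oplus\cE'_\Sigma\right).\]
Since $ab=st$ and $ba=st$, row and column operations give $\cK\cong\cE_\Sigma$ where $t\neq0$, and $\cK\cong\cE'_\Sigma$ where $s\neq0$. At the one remaining point the fibre of $\cK$ is $\coker(b_0)\oplus\coker(a_0)\cong\gr\cE_0$. All fibres are thus semistable of type $\tau$, and $\cK$ is flat because $\Sigma$ is reduced \cite[Prop.~2.1.2]{HL}. The resulting morphism $\Sigma\to M$ restricts to $u$ and $u'$ on the sections $(s,t)=(\pi^k,1)$ and $(s,t)=(1,\pi^k)$ of $\Sigma\to C$.

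Let $\C^*$ act on $\Sigma$ by $\deg s=1$ and $\deg t=-1$. The stabilisers are connected, and $\Sigma\hq\C^*=C$. The matrix is homogeneous if the summands of its source have degrees $1,0$ and those of its target have degrees $0,1$. So $\cK$ is equivariant and $\Sigma\to M$ is invariant. The scheme $Y_\Sigma=\Sigma\times_MW$ is affine. Its projection to $\Sigma$ is balanced, because $n_\phi$ is constant on $S$-equivalence classes and the fibres of $\cK$ over any one point of $C$ are $S$-equivalent.

By Lemma~\ref{lem:descent} we have $Y_\Sigma=\Sigma\times_C\widetilde C$, where $\widetilde C=Y_\Sigma\hq\C^*$ is \'etale and surjective over $C$. The invariant morphism from $Y_\Sigma$ to the affine scheme $W$ factors through $\widetilde C$. Restricting to the two sections, we see that $u$ and $u'$ both pull back to the composite $\widetilde C\to W\to M$. Hence $u=u'$.
\end{proof}

\begin{prop}[Properness]\label{prop:properness}
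The moduli space $M$ is proper.
\end{prop}

\begin{proof}
It suffices to extend a family $\cE^\circ$ of semistable sheaves over $C^\circ$ to one over $C$. Choose a reflexive sheaf $\cG$ on $X\times C$ extending $(\cE^\circ)^{\vee\vee}$, and let $\cE\subset\cG$ consist of the sections that lie in $\cE^\circ$ over $C^\circ$. The sheaf $\cG_0$ is torsion-free, since $\cG$ is locally the kernel of a map of vector bundles. As $\cG/\cE$ has no $\pi$-torsion, we have $\cE_0\subset\cG_0$. So $\cE$ is a family extending $\cE^\circ$ with torsion-free special fibre.

Start with $\cE^0=\cE$. As long as $\cE^i_0$ is not semistable, choose an exact sequence $0\to K_i\to\cE^i_0\to L_i\to0$ with $K_i$, $L_i$ torsion-free of rank one and $P_{K_i}>p>P_{L_i}$, and put $\cE^{i+1}=\Ker(\cE^i\to L_i)$. This family again extends $\cE^\circ$. Its special fibre is torsion-free, since it sits in an exact sequence
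\[0\to L_i\xrightarrow{\ \pi\ }\cE^{i+1}_0\to K_i\to0.\]

Suppose that the process never stops. The induced map $\pi\colon L_i\to L_{i+1}$ is non-zero. Otherwise $K_i$ would surject onto $L_{i+1}$ and thus be isomorphic to it, although $P_{K_i}>P_{L_{i+1}}$. We obtain a chain $L_0\subset L_1\subset\cdots$ whose $\omega$-degrees are bounded above. By \eqref{eq:degrees}, the degree grows by at least $\varepsilon^{d-1}$ whenever the line bundle $L_i^{\vee\vee}$ grows. So the $L_i$ all lie in one line bundle, and the chain becomes stationary. Discarding the first steps and renumbering, we may assume that all maps $L_i\to L_{i+1}$ are isomorphisms.

Now $\pi^j\colon\cE/\cE^1\to\cE^j/\cE^{j+1}$ is an isomorphism for every $j$. It follows that $\cE^j=\pi^j\cE+\cE^i$ for $j\leq i$, so the $\cE^j$ induce the $\pi$-adic filtration on $\cE/\cE^i$. By the local criterion of flatness, $\cE/\cE^i$ is flat over $\cO_C/\pi^i$. The projective $C$-scheme of quotients of $\cE$ with Chern character $\ch(L_0)$ thus has a section modulo $\pi^i$ for every $i$. But its fibres over $C^\circ$ are empty by semistability, so $\pi$ is nilpotent on it. This contradiction shows that some $\cE^i_0$ is semistable.
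\end{proof}

Theorem~\ref{thm:existence} and Propositions~\ref{prop:separation} and \ref{prop:properness} together prove the theorem stated in the introduction.

\end{document}
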